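# The minimax rate for locating a high-dimensional change point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely an $s$-sparse change of size $\kappa$ in a $p$-dimensional regression or mean can be located, at every signal strength. For $\kappa^{-2}\lesssim h\lesssim n$, precision $h$ is attainable from $n$ observations if and only if
$$n\kappa^2\gtrsim s\log\Big(1+\frac{p}{s\,h\kappa^2}\Big).$$
A linear-time confidence interval attains this precision under temporal dependence and four moments, without knowing $s$ or $\kappa$. Its coverage holds in finite samples for every jump size. For Gaussian data we find the exact exponent of the rate. We also obtain the limit laws of Xu, Wang, Zhao and Yu under an essentially minimal signal condition.

## 1. The problem and previous results

We observe, for $t=1,\dots,n$, either
$$\text{(R)}\quad y_t=X_t^\top\beta_t+\epsilon_t\qquad\text{or}\qquad\text{(M)}\quad Y_t=\beta_t+Z_t .$$
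Here $\beta_t\in\mathbb R^p$ equals $\beta^-$ for $t\le\eta$ and $\beta^+$ for $t>\eta$. The jump $\delta=\beta^+-\beta^-$ has at most $s\le p$ nonzero entries and Euclidean norm $|\delta|\ge\kappa$. We assume $n/3\le\eta\le 2n/3$ until Theorem 4, which treats several changes with minimal spacing $\Delta$.

**Inference.** Xu, Wang, Zhao and Yu [1] prove the rate $O_P(\kappa^{-2})$ and limit laws in model (R). They assume sub-Weibull tails, sparse $\beta^\pm$, and
$$\Delta\kappa^2\gg s^{2/\gamma}\log^{4/\gamma-1}(np),$$
where $\gamma<1$ reflects tails and dependence. For Gaussian autoregressions the right side is $s^4\log^7(np)$. They conjecture that this condition is necessary for inference. They also ask how to carry out inference without knowing whether $\kappa\to0$.

**Detection.** The detection boundary is known in the Gaussian mean model (Liu, Gao and Samworth [2]; Pilliat, Carpentier and Verzelen [3]). Cho and Li [4] find it up to logarithms for independent Gaussian regression.

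**Localisation.** In regression, errors of order $s\,\mathrm{polylog}(np)/\kappa^2$ are obtained by Rinaldo et al. [5] and, under dependence, by Cho, Kley and Li [6]. For strong signals, [4] reaches $\kappa^{-2}$ up to a logarithm. Wang and Shao [7] obtain $p/(n\kappa^4)$ for dense changes in independent means. The optimal rate between the detection boundary and the strong-signal regime is posed as an open problem in [3]. To my knowledge it has remained open even for Gaussian means.

## 2. Results

Put $Z_t=(X_t,\epsilon_t)$ and $q=4$ in (R), and $q=2$ in (M). As in [1], $Z_t=G(\zeta_t,\zeta_{t-1},\dots)$ is a centred function of i.i.d. innovations. Let $Z_k'$ be $Z_k$ with $\zeta_0$ resampled, and put
$$\omega_k=\sup_{|v|=1}\|v^\top(Z_k-Z_k')\|_q .$$

**Standing assumptions.** For a constant $A\ge2$ and an integer $g\ge1$,
$$\sum_{k\ge0}\omega_k\le A,\qquad\sum_{k\ge g}\omega_k\le(np)^{-4}.$$
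In (R) we also assume $\mathbb EX_t\epsilon_t=0$, $\Sigma=\mathbb EX_tX_t^\top\succeq I/A$, and $|\beta_t|\le A$.

Under the decay $\exp(-ck^{\gamma_1})$ assumed in [1], one can take $g=O(\log^{1/\gamma_1}(np))$. The conditions involving $g$ below then follow from the signal condition of [1]. Polynomial decay is also allowed.

Define
$$H_c(n)=\frac1{\kappa^2}\Big(1+\frac{p}{n\kappa^2}\,e^{-cn\kappa^2/s}\Big).$$
Fix $\alpha\in(0,1)$. The minimax precision $h^*$ is the least integer $h\ge1$ for which some estimator satisfies $\mathbb P(|\hat\eta-\eta|<h)\ge1-\alpha$ throughout the model class.

**Theorem 1 (minimax rate and adaptive inference).** There are $c=c(A)>0$ and $C=C(A,\alpha)$ such that the following holds in both models. If $n\ge Cg\log(ep)$, a randomised $O(np)$-time algorithm, given only the data and $(A,g,\alpha)$, returns an estimator $\hat\eta$ and an interval $\hat I$ satisfying (a) and (b). The estimator does not depend on $\alpha$.

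(a) $\mathbb P(\eta\in\hat I)\ge1-\alpha$ for every $\delta$.

(b) With probability at least $1-\alpha$,
$$|\hat\eta-\eta|+\operatorname{length}(\hat I)\le C\min\{n,H_c(n)\}.$$

(c) Conversely, for all $n,p,s$ and $\kappa\le1$, even when the $Z_t$ are i.i.d. standard normal,
$$h^*\ge C^{-1}\min\{n,H_2(n)\}.$$

The solution of $ue^{cu}=z$ is of order $\log(1+z)$. Hence (b) and (c) give the condition in the abstract, with the two sides matching up to constant factors. For $s\ge\sqrt p$ there are four regimes:

| Signal $n\kappa^2$ | Minimax precision |
|---|---|
| below $\sqrt p$ | $n$ |
| from $\sqrt p$ to $s$ | $p/(n\kappa^4)$ |
| from $s$ to $Cs\log(ep/s)$ | decreases exponentially in $n\kappa^2/s$ |
| above $Cs\log(ep/s)$ | $\kappa^{-2}$ |

In particular, dependence and heavy tails do not change the order of the signal needed, and the condition conjectured in [1] is not necessary for inference.

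The constants in the two exponentials of Theorem 1 differ. The next theorem gives the exact behaviour for Gaussian data. Let
$$\psi(x)=\max_{0\le\lambda\le1}\{\lambda-\lambda(1+\lambda)x\}=\begin{cases}1-2x,&0<x\le1/3,\\(1-x)^2/(4x),&1/3\le x\le1,\\0,&x\ge1.\end{cases}$$

**Theorem 2 (exact exponent).** In either model, let the $Z_t$ be i.i.d. standard normal. Let $p\to\infty$, $s=p^{\varphi+o(1)}$ with $0<\varphi<1$, and $\ell=\log(p/s)$. Suppose $n\kappa^2=8xs\ell$ for a fixed $x>0$. Restrict the class to $|\eta-n/2|\le n/\ell$ and $|\beta^\pm|\le\rho$, where $\kappa\le\rho\to0$. Then
$$\kappa^2h^*=\min\{s,(p/s)^{\psi(x)}\}\,p^{o(1)},$$
and $\kappa^2h^*\asymp1$ if $x>1$. Thus the sharp threshold for the rate $\kappa^{-2}$ is $n\kappa^2=8s\log(p/s)$.

For limit laws, consider the least-squares criterion of an oracle who knows $\beta^\pm$, centred at $\eta$:
$$O(k)=\sum_{t\in J_k}\big\{(X_t^\top\delta)^2+2\operatorname{sign}(k)\,\epsilon_tX_t^\top\delta\big\}.$$
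Here $J_k=(\eta,\eta+k]$ for $k\ge0$ and $J_k=(\eta+k,\eta]$ for $k<0$. With $\kappa=|\delta|$, we say that *the oracle has limit $\Lambda$* in either of two cases.

- **Vanishing jump:** $\kappa\to0$, and $O(\lfloor\cdot/\kappa^2\rfloor)$ converges weakly, uniformly on compact sets, to a continuous process with a.s. unique minimiser $\Lambda$.
- **Fixed jump:** $\kappa\to\kappa_0>0$, and $O$ converges in finite-dimensional distributions to a process on $\mathbb Z$ with a.s. unique minimiser $\Lambda/\kappa_0^2$.

These conditions concern only the scalar process $O$. They describe the Brownian and random-walk limits in [1].

**Theorem 3 (limit laws).** In (R), let $\beta^\pm$ be $s$-sparse with $s$ known, and let the oracle have limit $\Lambda$. Suppose
$$n\kappa^2\gg s\log(ep/s),\qquad n\gg g\log^3(enp).$$
For each fixed $M$, one polynomial-time algorithm, the same in both cases, returns $\tilde\eta,D_1,\dots,D_M$ such that $\kappa^2(\tilde\eta-\eta,D_1,\dots,D_M)$ converges in law to $M+1$ independent copies of $\Lambda$.

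So the limit law can be sampled without knowing the regime. In terms of order statistics, for $j\le M/2$ the interval $[\tilde\eta-D_{(M+1-j)},\,\tilde\eta-D_{(j)}]$ has limiting coverage exactly $1-2j/(M+1)$ if $\Lambda$ is continuously distributed. It has at least that coverage for a fixed jump.

**Theorem 4 (several changes).** Suppose there are $K\ge1$ changes, each $s$-sparse and of size at least $\kappa$. Let $\Delta$ be the minimal spacing of $0,\eta_1,\dots,\eta_K,n$, and put $L=\log(en/\Delta)$. There are $c=c(A)$ and $C=C(A,\alpha,K)$ with the following property. If
$$\Delta\ge Cg\log(enp),\qquad\Delta\kappa^2\ge C\big\{L+s\log(1+\sqrt{pL}/s)\big\},$$
then, with probability at least $1-\alpha$, a polynomial-time algorithm given only the data and $(A,g,\alpha)$ returns exactly $K$ intervals. The $k$th contains $\eta_k$ and has length at most $CH_c(\Delta)$.

In (R), with $K$ fixed and all $\beta_t$ $s$-sparse, the limit law for $\tilde\eta$ in Theorem 3 holds at each change whose oracle has a limit, provided
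$$\Delta\kappa^2\gg s\log(ep/s)+\log n,\qquad \Delta\gg g\log^3(enp).$$

The first signal condition has the order of the Gaussian detection boundary in [3].

**Scope.** In (R) we assume bounded $|\beta_t|$, which [1] does not. This corresponds to measuring the jump relative to the variability of the response, as in [4, 6]. Our estimators differ from that of [1], and we make no claim about the conditions their particular estimator needs.

**Conventions.** Constants $C$ may depend on $A$ and on the error probability under discussion. We write $v_S$ for $v$ with the coordinates outside $S$ set to zero. We often use the following *majority bound*: if $b$ independent events each have probability at most $u^{-2}\le1$, then at least half of them occur with probability at most $(2/u)^b$.

## 3. Reduction to finite-range dependence

All our algorithms for dependent data first add independent $N(0,\tau^2)$ noise, with $\tau=n^{-2}$, to every observed coordinate. This converts an $L^2$ coupling into a total variation bound, so that discontinuous operations cause no difficulty.

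Following [8], form $\tilde Z_t$ from $Z_t$ by replacing $\zeta_{t-g},\zeta_{t-g-1},\dots$ with fresh copies, independent for different $t$. Call the data generated from $\tilde Z_t$, with the added noise, the *ideal data*.

**Lemma 5.** The perturbed data and the ideal data are within total variation distance $A/n$. The ideal data are stationary within each segment, and stretches separated by gaps of length $g$ are mutually independent.

For ideal data and unit vectors $a,a'$, let $U_t=a^\top Y_t$ in (M), and $U_t=(a^\top V_t)(a'^\top V_t)$ with $V_t=(X_t,y_t)$ in (R). There is $\sigma=\sigma(A)$ such that, for every interval $I$,
$$\Big\|\max_{J\subset I}\Big|\sum_{t\in J}(U_t-\mathbb EU_t)\Big|\Big\|_2\le\sigma\sqrt{|I|},\tag{1}$$
where $J$ ranges over intervals. If $S_k$ is the centred sum of $k$ terms taken forwards or backwards from a fixed time, then for every $h>0$,
$$\Big\|\sup_k\frac{|S_k|}{k\vee h}\Big\|_2\le\frac{6\sigma}{\sqrt h}.\tag{2}$$

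*Proof.* Let $v$ be a unit vector. By the martingale expansion, $\|v^\top Z_t\|_q\le A$. Likewise, $v^\top Z_t$ and $v^\top\tilde Z_t$ are each within $\sum_{k\ge g}\omega_k$ in $L^q$ of their common conditional mean given $\zeta_{t-g+1},\dots,\zeta_t$.

Before noise is added, the expected Euclidean distance between the two data arrays is therefore at most $2(np)^{-4}\sqrt{n(p+1+A^2)}$. Now use
$$\mathrm{TV}\big(N(u,\tau^2I),N(u',\tau^2I)\big)\le\frac{|u-u'|}{\tau\sqrt{2\pi}}.$$
This gives the first claim. Stationarity and independence hold by construction.

Enlarge the innovation at time $t$ to include the fresh copies and added noise used at time $t$. By Hölder's inequality, resampling the innovation at time $t-k$ changes $U_t$ in $L^2$ by at most $C$ for $k=0$, and by at most $C\omega_k$ for $k\ge1$. The same bounds hold for
$$\mathbb E[U_t\mid\mathcal F_{t-k}]-\mathbb E[U_t\mid\mathcal F_{t-k-1}],$$
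where $\mathcal F$ is the innovation filtration. For fixed $k$ these are martingale differences in $t$. Doob's inequality and summation over $k$ give (1).

For (2), apply (1) to $k\le h$ and to each range $2^jh<k\le2^{j+1}h$, and sum. ∎

We work with ideal data from now on, since the error $A/n$ is absorbed by taking $C$ large.

Put $W_t=Y_t$ in (M). In (R), put $W_t=y_tX_t$, as in [6]. Let $\mu^\pm$ be the means of $W_t$ on the two segments and $\theta=\mu^+-\mu^-$. Then $\theta=\delta$ in (M) and $\theta=\Sigma\delta$ in (R). If $T$ is the support of $\delta$, then
$$|\theta_T|\ge\theta^\top\delta/|\delta|\ge\kappa/A.\tag{3}$$
We do not need $\theta$ itself to be sparse.

To *split* an interval of length $m\ge4bg$ into $b$ pieces means to choose $b$ equally long subintervals, of length at least $m/(2b)$, separated by gaps of length $g$.

## 4. Proof of Theorem 1(a) and (b)

We first learn a projection direction from the two ends of the sample. We then locate the change in the projected series.

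### 4.1 Learning a direction

Suppose $D$ has mean $\vartheta$ and covariance at most $I$. Let $S$ be a fixed set with $a=|\vartheta_S|\ge2/\sqrt\varepsilon$. By the Chebyshev and Markov inequalities, with probability at least $1-2\varepsilon$ we have $\vartheta^\top D_S\ge a^2/2$ and $|D_S|\le a+\sqrt{|S|/\varepsilon}$. Hence
$$\frac{\vartheta^\top D_S}{|D_S|}\ge\frac{a^2}{2\big(a+\sqrt{|S|/\varepsilon}\big)}.\tag{4}$$

**Lemma 6.** Let $I^-$ and $I^+$ be intervals of length $m\ge Cg\log(ep)$, before and after the change, and at least $g$ apart. From them one can compute a unit vector $\hat v$ and a number $\hat c$ in time $O(mp)$, using only $A$ and $g$, with the following property.

There is $c=c(A)$ such that, for each $\varepsilon\in(0,1/2)$, if $m\ge C_\varepsilon H_c(m)$, then with probability at least $1-6\varepsilon$,
$$d:=\hat v^\top\theta\ge\{C_\varepsilon H_c(m)\}^{-1/2},\qquad\Big|\hat c-\hat v^\top\frac{\mu^-+\mu^+}2\Big|\le\frac d4.\tag{5}$$

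*Proof.* **Construction.** Split each of $I^\pm$ into four pieces, and pair the left pieces with the right pieces. Multiply all differences of sample means of $W_t$ by $\sqrt{m/32}/\sigma$, and put $\vartheta=\theta\sqrt{m/32}/\sigma$. By (1), the second and third pairs give independent vectors $D,D'$ with mean $\vartheta$ and covariance at most $I$.

Let $B$ be the least power of two with $B\ge2\log_2(2p)$, and let $\mathcal B=\{1,2,4,\dots,B\}$. For $b\in\mathcal B$, splitting the first pair further gives $b$ independent vectors $D^{(1)},\dots,D^{(b)}$ with mean $\vartheta$ and covariance at most $bI$. Put $S_1=\{1,\dots,p\}$ and, for $b\ge2$,
$$S_b=\{j:\ |D^{(i)}_j|>8\sqrt b\text{ for at least half of the indices }i\}.$$
Let $v_b=D_{S_b}/|D_{S_b}|$, or a fixed unit vector if the denominator is zero. Take $\hat v=v_{\hat b}$, where $\hat b$ maximises $v_b^\top D'-\sqrt b$. Let $\hat c$ be the average of $\hat v^\top W_t$ over the fourth pair. With partial sums precomputed, the total cost is $O(mp)$.

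**A good value of $b$.** Put
$$z=\frac{m\kappa^2}{32\sigma^2A^2},\qquad P=1+p\,2^{-z/(2^{16}s)},\qquad R=\min\{z,z^2/P\}.$$
By (3), $|\vartheta_T|^2\ge z$. Define $c$ by $e^{-cm\kappa^2/s}=2^{-z/(2^{16}s)}$. Under the hypothesis, $R\gtrsim m/H_c(m)$, so $R$ is as large as we wish.

Let $b$ be the largest element of $\mathcal B$ not exceeding $z/(2^{14}s)$, provided it exists and is at least $1/\varepsilon$. Otherwise let $b=1$. In all cases $p2^{-b/2}\le C_\varepsilon P$. For $b>1$ this follows from maximality. For $b=1$, either $p$ or $z/s$ is bounded in terms of $\varepsilon$. Since $2^{b/2}\ge b$ on $\mathcal B$,
$$r:=\varepsilon^{-1}\sqrt{2p2^{-b}}\le C_\varepsilon\sqrt{P/b}.\tag{6}$$

**Screening.** Write $S=S_b$ and $a=|\vartheta_S|$. We claim that, with probability at least $1-2\varepsilon$,
$$a\ge\sqrt z/2,\qquad\sqrt{|S|/\varepsilon}\le a+r.\tag{7}$$
This is immediate for $b=1$, so suppose $b\ge1/\varepsilon$.

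The coordinates in $T$ with $|\vartheta_j|\ge12\sqrt b$ have total squared size at least $z-144bs\ge z/2$. By Chebyshev's inequality and the majority bound, each is missed with probability at most $2^{-b}$. By Markov's inequality, more than half of their squared size is missed with probability at most $2^{1-b}\le\varepsilon$.

Similarly, each coordinate with $|\vartheta_j|\le4\sqrt b$ is selected with probability at most $2^{-b}$. With probability at least $1-\varepsilon$, at most $p2^{-b}/\varepsilon$ of these are selected. The other selected coordinates number at most $a^2/(16b)\le\varepsilon a^2$. This proves (7).

Combining (4) and (7), with probability at least $1-4\varepsilon$,
$$v_b^\top\vartheta\ge F:=\tfrac1{16}\min\{\sqrt z,\ z/r\}.$$
By (6) and the choice of $b$, we have $F\ge\sqrt R/C_\varepsilon$. When $R$ is large, we also have $F\ge8\max\{\sqrt b,1/\varepsilon\}$.

**Selection.** Let $\Xi=\max_{b'\in\mathcal B}\big(|v_{b'}^\top(D'-\vartheta)|-\sqrt{b'}\big)_+$. For $x>0$,
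$$\mathbb P(\Xi>x)\le\sum_{b'}(x+\sqrt{b'})^{-2}\le\sum_{b'}\frac1{4x\sqrt{b'}}\le\frac1x.$$
When $\Xi\le1/\varepsilon$, the definition of $\hat b$ gives
$$\hat v^\top\vartheta\ge v_b^\top\vartheta-2\sqrt b-2\Xi\ge F/2.$$
This is the first half of (5). Given $\hat v$, the variance of $\hat c$ is $O(1/m)$, while $md^2\ge R/C_\varepsilon$ is large. Chebyshev's inequality gives the second half. ∎

### 4.2 The estimator and the interval

Apply the construction of Lemma 6 to the first and last $m=\lfloor n/9\rfloor$ observations. Put $w_t=\hat v^\top W_t-\hat c$. Let $\hat\eta$ minimise $\sum_{n/3<t\le u}w_t$ over $u\in[n/3,2n/3]$.

Let $M=\lceil4/\alpha\rceil$ and $N=\lfloor n/(20M)\rfloor$. Define
$$R^+(u)=\max_{0\le k\le N}\sum_{t=u+1}^{u+k}(-w_t),\qquad R^-(u)=\max_{0\le k\le N}\sum_{t=u-k+1}^{u}w_t.$$
Choose $M$ calibration windows of length $N$ in each of $(n/9,2n/9)$ and $(7n/9,8n/9)$. Leave gaps of length $g$ between them and at the ends.

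Let $q^-$ be the largest of the $M$ values of $R^-$ computed on the left windows. Define $q^+$ in the same way from $R^+$ on the right windows. Let $\hat I$ be the smallest interval containing $\hat\eta$ and every $u\in[n/3,2n/3]$ with
$$R^-(u)\le q^-\quad\text{and}\quad R^+(u)\le q^+.$$
This rank calibration is in the spirit of conformal change point localisation [9]. Sliding-window maxima compute it in time $O(n)$.

**Coverage.** Given $(\hat v,\hat c)$, the variable $R^+(\eta)$ and its $M$ calibration values are i.i.d. Thus $\mathbb P(R^+(\eta)>q^+)\le1/(M+1)$, and the same holds for $R^-$. The probability of missing $\eta$ is at most $2/(M+1)+A/n\le\alpha$. This proves (a).

**Precision.** If $m<C_\varepsilon H_c(m)$, then (b) is trivial. Otherwise condition on $(\hat v,\hat c)$ satisfying (5). In the central and calibration zones, $w_t$ has mean at most $-d/4$ before the change and at least $d/4$ after it.

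Take $h=C/d^2$. By (2), with probability at least $1-\varepsilon$,
$$|S_k|\le(k\vee h)\,d/8\quad\text{for all }k\tag{8}$$
holds for the two centred sums starting at $\eta$ and for the $2M$ centred calibration sums. On this event $|\hat\eta-\eta|\le h$ and $q^\pm\le hd/8$.

If $h<\eta-u\le N$, then (8) gives $R^+(u)\ge(\eta-u)d/8>q^+$, so $u$ is rejected.

For more distant $u$, we may assume that $nd^2$ exceeds a large constant, since otherwise $\operatorname{length}(\hat I)\le n\le C/d^2$. By (1), with probability at least $1-\varepsilon$, all candidates $u<\eta-N$ then satisfy
$$R^+(u)\ge Nd/4-\sigma\sqrt{n/\varepsilon}>Nd/8\ge q^+.$$

The same arguments with $R^-$ reject all $u>\eta+h$. Hence $|\hat\eta-\eta|+\operatorname{length}(\hat I)\le C/d^2\le C'H_c(m)$. Taking $\varepsilon$ to be a small multiple of $\alpha$ and replacing $c$ by $c/10$ proves (b). ∎

## 5. Lower bounds

Let the $Z_t$ be i.i.d. standard normal. Let $\xi\in\mathbb R^p$ have independent coordinates, equal to $0$ with probability $1-\pi$ and to $\pm a$ with probability $\pi/2$ each. Put $\beta^\pm=\pm\xi$. Let $Q_\eta$ be the resulting law of the data, averaged over $\xi$. Write $d_H^2=\int(\sqrt f-\sqrt{f'})^2$ for the squared Hellinger distance.

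In regression, $Q_\eta$ is not a product over coordinates. The key observation is that symmetry of the design still reduces the problem to one coordinate.

**Lemma 7.** If $\pi\le1/2$, $a^2\le1/4$ and $0\le\lambda\le1$, then in both models
$$d_H^2(Q_\eta,Q_{\eta+h})\le400\,p\,\pi^{1+\lambda}\,ha^2\min\{1,na^2\}\,\{1-\lambda(1+\lambda)a^2\}^{-n/2}.$$

*Proof.* **Reduction to one coordinate.** Let $J=(\eta,\eta+h]$. For $\varsigma\in\{\pm1\}^p$, transform the data by multiplying $X_{tj}$ (or $Y_{tj}$) by $\varsigma_j$ for all $t\in J$. Under $Q_\eta$, this changes the coefficient on $J$ from $\xi$ to $(\varsigma_j\xi_j)_j$.

Let $F(\varsigma)\in L^2$ be the square root of the density of the transformed data. Then $F(\mathbf 1)$ corresponds to $Q_\eta$ and $F(-\mathbf 1)$ to $Q_{\eta+h}$.

Let $\varsigma$ be uniform, and let $\varsigma^{j}$ be $\varsigma$ with coordinate $j$ flipped. The Walsh expansion of $F$ gives Enflo's inequality [10]:
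$$\mathbb E\|F(\varsigma)-F(-\varsigma)\|^2=4\sum_{|S|\text{ odd}}\|\hat F(S)\|^2\le4\sum_S|S|\,\|\hat F(S)\|^2=\sum_j\mathbb E\|F(\varsigma)-F(\varsigma^j)\|^2.$$
The transformations form a group and preserve Lebesgue measure. So none of these distances depends on $\varsigma$, and
$$d_H^2(Q_\eta,Q_{\eta+h})\le\sum_j\|F(\mathbf 1)-F(\mathbf 1^j)\|^2.\tag{9}$$

**One coordinate.** In the $j$th term, reveal $(\xi_i)_{i\ne j}$. This can only increase the distance. These coordinates and the design have the same joint law under both hypotheses, so condition on them and subtract their contribution. Put
$$\mu^2=a^2\sum_{t\notin J}X_{tj}^2,\qquad\nu^2=a^2\sum_{t\in J}X_{tj}^2,$$
with $X_{tj}=1$ in (M). Relative to pure noise, the two likelihoods are
$$f_\pm=1-\pi+\pi e^{-(\mu^2+\nu^2)/2}\cosh(\mu U\pm\nu V),$$
where $U,V$ are independent standard normals.

Let $\mathcal K=e^{-(\mu^2+\nu^2)/2}\cosh(\mu U)\cosh(\nu V)$. Since $1-\pi+\pi\mathcal K\ge\frac12(\pi\mathcal K)^{1-\lambda}$,
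$$(\sqrt{f_+}-\sqrt{f_-})^2\le\frac{(f_+-f_-)^2}{f_++f_-}\le4(\pi\mathcal K)^{1+\lambda}\tanh^2(\mu U)\tanh^2(\nu V).$$
Jensen's inequality gives $\cosh^{1+\lambda}u\le\cosh((1+\lambda)u)$. A Gaussian shift then yields
$$\begin{aligned}e^{-(1+\lambda)\mu^2/2}\,\mathbb E\big[\cosh^{1+\lambda}(\mu U)\tanh^2(\mu U)\big]&\le e^{\lambda(1+\lambda)\mu^2/2}\,\mathbb E\tanh^2\big(\mu U+(1+\lambda)\mu^2\big)\\&\le5e^{\lambda(1+\lambda)\mu^2/2}\min\{1,\mu^2\}.\end{aligned}$$
The conditional squared distance is therefore at most
$$100\,\pi^{1+\lambda}\nu^2\min\{1,\mu^2\}\,e^{\lambda(1+\lambda)(\mu^2+\nu^2)/2}.$$

With (9), this proves the lemma in (M). In (R), $\mu^2/a^2$ and $\nu^2/a^2$ are independent chi-squared variables with $n-h$ and $h$ degrees of freedom. Average over them using
$$\mathbb E[e^{u\chi_k^2/2}\phi(\chi_k^2)]=(1-u)^{-k/2}\,\mathbb E\,\phi\big(\chi_k^2/(1-u)\big),\qquad u=\lambda(1+\lambda)a^2\le\tfrac12.\qquad∎$$

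**From distances to estimation.** Suppose $\xi$ gives parameters in the model class with probability at least $c_0$. Suppose also that an estimator has precision $h$. Take $M$ admissible locations $\eta_i=\lceil n/2\rceil+2hi$, for $0\le i<M$. The events $|\hat\eta-\eta_i|<h$ are disjoint, and total variation is at most $d_H$. Hence
$$c_0(1-\alpha)\le\frac1M\sum_iQ_{\eta_i}(|\hat\eta-\eta_i|<h)\le\frac1M+\max_i d_H(Q_{\eta_0},Q_{\eta_i}).\tag{10}$$

**Proof of Theorem 1(c).** Take $\pi=s/(2p)$ and $a^2=\kappa^2/(4\lceil s/4\rceil)\le\min\{1/4,\kappa^2/s\}$. If $s/4\le|\xi|_0\le s$, then $|\delta|\ge\kappa$ and $|\beta^\pm|\le1$, so the parameters lie in the class.

For $s\ge16$ this event has probability at least $1/2$, by Chebyshev's inequality. For $s<16$ it has probability at least $\mathbb P(|\xi|_0=s)\ge(2e)^{-s}$. So $c_0$ is an absolute constant.

Lemma 7 with $\lambda=0$ and $\lambda=1$ gives
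$$d_H^2(Q_\eta,Q_{\eta+h})\le200\,h\kappa^2\min\Big\{1,\frac{n\kappa^2}pe^{2n\kappa^2/s}\Big\}\le\frac{400\,h}{H_2(n)}.$$
Fix $M>2/(c_0(1-\alpha))$. If $1\le h\le C^{-1}\min\{n,H_2(n)\}$ with $C$ large, the locations $\eta_i$ are admissible and (10) fails. ∎

## 6. Proof of Theorem 2

The calculation is related to the phase diagrams for sparse classification [11, 12]. Fix a small $\varepsilon>0$.

**Lower bound.** Take $\pi=(1-\varepsilon)s/p$ and $a^2=\kappa^2/(4(1-2\varepsilon)s)$. With probability tending to one, $(1-2\varepsilon)s\le|\xi|_0\le s$, so the parameters lie in the class. Since $a\to0$, Lemma 7 gives
$$d_H^2(Q_\eta,Q_{\eta+h})\le Ch\kappa^2\exp\Big[-\lambda\ell+(1+o(1))\frac{\lambda(1+\lambda)x\ell}{1-2\varepsilon}\Big].$$
The locations in (10) are admissible when $h$ is below a small multiple of $n/\ell=8xs/\kappa^2$. Optimising over $\lambda$ and letting $\varepsilon\to0$ gives the lower bound. Taking $\lambda=0$ gives $\kappa^2h^*\gtrsim1$.

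**Upper bound.** The constant estimator $\lfloor n/2\rfloor$ gives $\kappa^2h^*=O(s)$. Since $s=\exp(\ell\varphi/(1-\varphi)+o(\ell))$, we may assume $\psi(x)<\varphi/(1-\varphi)$. Choose $\varepsilon$ so that this also holds for $x'=(1-4\varepsilon)x$. The data are independent here, so no noise is added.

*A Gaussian screening statistic.* Use the first and last $m=\lfloor(1/2-\varepsilon)n\rfloor$ observations. In (M), the normalised difference of means is $\Gamma\sim N(r\delta,I)$, with $r^2=m/2$.

In (R), put
$$\Gamma=\sum_t\pm y_tX_t\Big/\Big(\sum_ty_t^2\Big)^{1/2},$$
with the minus sign on the left block and the plus sign on the right block. Given $y_t$,
$$X_t\sim N\Big(\frac{\beta_ty_t}{1+|\beta_t|^2},\ I-\frac{\beta_t\beta_t^\top}{1+|\beta_t|^2}\Big).$$
Let $\chi_\pm\sim\chi^2_m$ be the sums of $y_t^2/(1+|\beta_t|^2)$ over the two blocks. Given the responses, $\Gamma$ is Gaussian with mean
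$$\{\chi_+\delta+(\chi_+-\chi_-)\beta^-\}\Big/\Big(\sum_t y_t^2\Big)^{1/2}.$$
The term involving $\beta^-$ has norm $O_P(\rho)$. The covariance differs from $I$ by at most $\rho^2$ in trace norm. So the conditional law of $\Gamma$ is within total variation $o_P(1)$ of $N(r\delta,I)$, where $r^2=(1+o_P(1))m/2$. We may therefore use this law in both models.

The set $T'=\{j:\delta_j^2\ge(1-\varepsilon)|\delta|^2/s\}$ satisfies $|\delta_{T'}|^2\ge\varepsilon\kappa^2$. With probability tending to one, $|r\delta_j|\ge\sqrt{2x'\ell}$ on $T'$.

*The case $x\le1$.* Let $\lambda$ attain $\psi(x')$. Put $t_0=(1+\lambda)\sqrt{2x'\ell}$ and $S=\{j:|\Gamma_j|>t_0\}$. The elements of $T'$ are selected independently, each with probability at least
$$q_0=\mathbb P\big(N(0,1)>\lambda\sqrt{2x'\ell}\big)=e^{-\lambda^2x'\ell+o(\ell)}.$$
Optimality of $\lambda$ gives $x'(1+2\lambda)\le1$, with equality unless $\lambda=1$. It follows that
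$$\lambda^2x'\le\psi(x'),\qquad1-(1+\lambda)^2x'+2\lambda^2x'=\psi(x').\tag{11}$$
In particular $sq_0\to\infty$.

We claim that $|\delta_S|^2\gtrsim q_0\kappa^2$ with probability tending to one. Suppose first that the coordinates with $|r\delta_j|>2t_0$ carry half of $|\delta_{T'}|^2$. Each is missed with probability $o(1)$, so Markov's inequality proves the claim. Otherwise $T'$ contains at least a constant multiple of $s$ coordinates with $\delta_j^2\asymp\kappa^2/s$, and binomial concentration proves the claim.

Let $N_0$ count the selected coordinates with $|r\delta_j|\le1$. Then
$$|S|\le r^2|\delta_S|^2+N_0,\qquad\mathbb EN_0\le2pe^{-(t_0-1)^2/2}=s\,e^{\{1-(1+\lambda)^2x'\}\ell+o(\ell)}.$$

On each side, an unused stretch of length of order $\varepsilon n$ remains outside the range of $\eta$. Use half of each stretch to form a difference of means $D$ of $W_t$, and put $\hat v=D_S/|D_S|$. By (4) and (11), $d=\hat v^\top\delta$ is positive with probability tending to one, and
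$$\frac{\kappa^2}{d^2}=O_P\Big(\frac1{q_0}+\frac{N_0}{sq_0^2}\Big)=O_P\big(e^{\psi(x')\ell+o(\ell)}\big).\tag{12}$$
Thus $nd^2\to\infty$ in probability, and the other halves give $\hat c$ as in (5). Minimise the cumulative sum of $w_t$ over $|u-n/2|\le n/\ell$. The argument at (8) gives error $O_P(d^{-2})$. Now let $\varepsilon\to0$.

*The case $x>1$.* Choose $x'>1$ and $t_0^2=(1+x')\ell$. Each element of $T'$ is now missed with probability $o(1)$, and $\mathbb EN_0=o(s)$. The first bound in (12) holds with $q_0=1$, so the error is $O_P(\kappa^{-2})$. All bounds are uniform over the class. ∎

## 7. Proof of Theorem 3

In this section $\ell=\log(ep/s)$. Since $\kappa\le2A$, we have $n/(s\ell)\to\infty$.

**Step 1: estimating the coefficients.** We show that $\lfloor n/9\rfloor$ observations with a constant $s$-sparse coefficient $\beta$ give an estimator with error $O_P(\sqrt{s\ell/n})$. We use iterative hard thresholding [13] with median-of-means gradients.

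Let $\Sigma'=\Sigma+\tau^2I$, $\bar A=A^2+1$ and $\varrho=1/(3A\bar A)$. Then $\|I-\Sigma'/\bar A\|_{\rm op}\le1-3\varrho$. Put $k=\min\{p,\ s+\lceil s/\varrho^2\rceil\}$.

Given an iterate $u$, split a fresh stretch of length $m'$ into $B$ pieces. Here $B$ is the least odd integer with $B\ge\max\{3,\log_2(p/s)\}$. Let $\hat G$ be the coordinatewise median of the piece means of $X_t(y_t-X_t^\top u)$. Write
$$\hat G=\Sigma'(\beta-u)-\tau^2\beta+\xi .$$
By (1) and the majority bound, for $x\ge1$,
$$\mathbb P(|\xi_j|>x\nu)\le(2/x)^B,\qquad\nu^2=C(1+|u-\beta|)^2B/m'.$$
Integration gives $\mathbb E(\xi_j^2-16\nu^2)_+\le32\nu^22^{-B}$. Hence
$$\mathbb E\max_{|S|\le2k}|\xi_S|^2\le32k\nu^2+32p2^{-B}\nu^2\le Cs\nu^2.\tag{13}$$

Put $z=u+\hat G/\bar A$. Let $S'$ index its $k$ largest coordinates in absolute value, and let the next iterate be $u'=z_{S'}$. Let $S_0$ be the support of $\beta$ and $S=S_0\cup S'$.

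If $k<p$, each of the at most $s$ entries of $z$ on $S_0\setminus S'$ is no larger in absolute value than each of the at least $k-s$ entries on $S'\setminus S_0$. Therefore $|z_{S_0\setminus S'}|\le\varrho|(z-\beta)_S|$. This is trivial if $k=p$. It follows that
$$|u'-\beta|\le(1+\varrho)|(z-\beta)_S|\le(1-2\varrho)|u-\beta|+2|\xi_S|+2A\tau^2.\tag{14}$$

Start at zero and run $T_0=\lceil\varrho^{-1}\log(n/(s\ell))\rceil$ rounds. In round $i$ use a stretch of length of order $n/(T_0+1-i)^2$, with gaps $g$ between stretches. This is possible because $n\gg g\log^3(enp)$.

Let $r_i$ be the root mean squared error after round $i$. Since $T_0\sqrt{s\ell/n}\to0$, (13) and (14) give
$$r_i\le(1-\varrho)r_{i-1}+C(T_0+1-i)\sqrt{s\ell/n}.$$
Summing this recursion gives $r_{T_0}\le C\sqrt{s\ell/n}$.

Applied to the two outer ninths of the sample, this yields $\hat\beta^\pm$ with $r:=\max_\pm|\hat\beta^\pm-\beta^\pm|=o_P(\kappa)$. Put $\hat\delta=\hat\beta^+-\hat\beta^-$.

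**Step 2: comparison with the oracle.** Let $\tilde\eta\in[n/3,2n/3]$ be the least-squares change point with the coefficients fixed at $\hat\beta^\pm$. Its criterion, centred at $\eta$, is the process $\hat O$ obtained from $O$ by replacing $\delta$ with $\hat\delta$ and $\epsilon_t$ with $y_t-X_t^\top\hat\beta^\pm$. The sign is that of the true segment containing $t$.

Take $M$ left calibration windows as in Section 4.2. Define $\hat O_i(k)$ for $|k|\le N/3$ by the same formula, centred at the middle of window $i$ and using the residuals $y_t-X_t^\top\hat\beta^-$ throughout. These processes are observable. Let $D_i$ minimise $\hat O_i$.

Let $O^\circ$ and $O_i^\circ$ be the same processes with the true coefficients. Condition on $\hat\beta^\pm$, which are independent of the data used here, and suppose $r\le\kappa$. Writing $\beta,\hat\beta$ for the coefficients of the relevant segment, each summand of $\hat O-O^\circ$ equals
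$$X_t^\top(\hat\delta-\delta)\,X_t^\top(\hat\delta+\delta)\ \pm\ 2(y_t-X_t^\top\beta)\,X_t^\top(\hat\delta-\delta)\ \mp\ 2X_t^\top(\hat\beta-\beta)\,X_t^\top\hat\delta .$$
Its mean is $O(r\kappa+r\tau^2)=O(r\kappa)$. Each of its three terms is $O(r)$ times a product of unit linear forms in $V_t$. So (2) with $h=\kappa^{-2}$ gives
$$\sup_k\frac{|\hat O(k)-O^\circ(k)|}{1+\kappa^2|k|}=O_P(r/\kappa)=o_P(1).\tag{15}$$
The same holds for each $\hat O_i$.

**Step 3: convergence.** The summands of $O^\circ$ have mean at least $\kappa^2/(2A)$. They are $O(\kappa)$ times a product of unit linear forms. By (2), with probability at least $1-C/R$,
$$O^\circ(k)\ge\kappa^2|k|/(4A)\quad\text{for all }|k|\ge R/\kappa^2.$$
The same holds for each $O_i^\circ$. With (15), this shows that $\kappa^2(\tilde\eta-\eta,D_1,\dots,D_M)$ is tight.

On $|k|\le N/3$, the processes $O^\circ,O_1^\circ,\dots,O_M^\circ$ are independent. Removing the added noise and replacing $\tilde Z_t$ by $Z_t$ changes each summand by $O(n^{-2})$ in $L^1$. So each process is uniformly within $O_P(1/n)$ of a process with the law of $O$.

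Hence the $M+1$ estimated criteria converge jointly to independent copies of the oracle limit. The argmin continuous mapping theorem [14, Theorem 3.2.2] states that tight minimisers converge in law when the criteria converge uniformly on compact sets to a continuous process with a unique minimiser. Apply it to the sum of the criteria, as a function of $M+1$ arguments. In the fixed-jump case the index set is discrete. ∎

## 8. Proof of Theorem 4

We isolate the changes by bottom-up aggregation of local tests, as in [3], and then apply Theorem 1. Put $\varepsilon=\alpha/6$. Say that an interval *contains* the change $\eta_k$ if it contains both $\eta_k$ and $\eta_k+1$.

**Local tests.** For each power of two $m$ with $C_1g\log(enp)\le m\le n/3$, divide time into cells of length $m$. Here $C_1$ depends only on $A$ and $\alpha$. For every triple of consecutive cells, split each of the two outer cells into two pieces.

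Compute $\hat v$ from the first pair of pieces by Lemma 6. Split the second pair into
$$b=\lceil2\log_2(n/m)+\log_2(1/\varepsilon)\rceil$$
pairs. Given $\hat v$, these yield $b$ independent differences of means of $\hat v^\top W_t$, each with variance at most $\nu^2=16\sigma^2b/m$. Flag the triple if at least half of them exceed $4\nu$.

A triple containing no change is flagged with probability at most $2^{-b}\le\varepsilon(m/n)^2$. There are at most $n/m$ triples at scale $m$. So the probability of any false flag is at most $\varepsilon$.

**Power.** Take $m\in(\Delta/600,\Delta/300]$ and the triple whose middle cell includes $\eta_k$. Let $m'\ge m/4$ be the piece length. Put $\mathcal E=m'\kappa^2$ and $z=\sqrt{pL}/s$.

By assumption, $\mathcal E\ge C'\{L+s\log(1+z)\}$ with $C'$ as large as we wish. If $cC'\ge2$, then
$$\mathcal Ee^{c\mathcal E/(2s)}\ge C's(1+z)\log(1+z)\ge C'\sqrt{pL}.$$
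Therefore
$$\frac{H_c(m')}{m'}=\frac1{\mathcal E}+\frac{pe^{-c\mathcal E/s}}{\mathcal E^2}\le\frac2{C'L}.$$
Since $b\le CL$, Lemma 6 gives $d>8\nu$ with probability at least $1-\varepsilon/K$. The triple is then flagged except with probability $2^{-b}\le\varepsilon/K$.

**Isolation.** Suppose there are no false flags and all $K$ of these triples are flagged. Go through the flagged triples in order of increasing length, keeping each one that is disjoint from those already kept.

Every kept triple contains a change. The flagged triple at $\eta_k$ has length at most $\Delta/100$ and meets a kept triple that is no longer. That kept triple must contain $\eta_k$. So exactly $K$ triples are kept, and their left endpoints $\bar\eta_k$ satisfy $|\bar\eta_k-\eta_k|\le\Delta/100$.

Let $\hat\Delta\in[0.98\Delta,1.02\Delta]$ be the minimal spacing of $0,\bar\eta_1,\dots,\bar\eta_K,n$. Let $w$ be the largest power of two not exceeding $\hat\Delta/5$, and let $u_k$ be the multiple of $w$ nearest to $\bar\eta_k$. Then $w\asymp\Delta$, $4w\le\Delta$ and $|u_k-\eta_k|<w$. Thus the window $(u_k-3w,u_k+3w]$ contains only the change $\eta_k$, which lies in its middle third.

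There are at most two possible values of $w$, and at most two values of $u_k$ for each. So the window is one of at most four deterministic intervals. Run the algorithm of Theorem 1 in it at level $\varepsilon/(4K)$, where $K$ is now known. A union bound over the $4K$ possible windows proves the first assertion.

**Limit laws.** Use $\varepsilon=1/n$ in the definition of $b$. The second set of hypotheses gives $H_c(m')=O(\kappa^{-2})$, so $m'/H_c(m')\gg\log n$. Isolation therefore succeeds with probability tending to one.

The approximation (15) and the tightness bound hold in each of the four possible windows, with the same oracle process. They therefore hold in the selected window, and Step 3 of Section 7 gives the limit law. ∎

## References

1. H. Xu, D. Wang, Z. Zhao, Y. Yu. Change point inference in high-dimensional regression models under temporal dependence. arXiv:2207.12453.
2. H. Liu, C. Gao, R. J. Samworth. Minimax rates in sparse, high-dimensional changepoint detection. arXiv:1907.10012.
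3. E. Pilliat, A. Carpentier, N. Verzelen. Optimal multiple change-point detection for high-dimensional data. arXiv:2011.07818.
4. H. Cho, H. Li. Covariance scanning for adaptively optimal change point detection in high-dimensional linear models. arXiv:2507.02552.
5. A. Rinaldo, D. Wang, Q. Wen, R. Willett, Y. Yu. Localizing changes in high-dimensional regression models. arXiv:2010.10410.
6. H. Cho, T. Kley, H. Li. Detection and inference of changes in high-dimensional linear regression with non-sparse structures. arXiv:2402.06915.
7. R. Wang, X. Shao. Dating the break in high-dimensional data. arXiv:2002.04115.
8. I. Berkes, S. Hörmann, J. Schauer. Asymptotic results for the empirical process of stationary sequences. *Stochastic Process. Appl.*, 2009.
9. R. Hore, A. Ramdas. Conformal changepoint localization. arXiv:2602.06267.
10. P. Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. *Ark. Mat.*, 1969.
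11. Yu. I. Ingster, C. Pouet, A. B. Tsybakov. Sparse classification boundaries. arXiv:0903.4807.
12. D. Donoho, J. Jin. Feature selection by higher criticism thresholding achieves the optimal phase diagram. *Phil. Trans. R. Soc. A*, 2009.
13. P. Jain, A. Tewari, P. Kar. On iterative hard thresholding methods for high-dimensional M-estimation. *NeurIPS*, 2014.
14. A. W. van der Vaart, J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
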